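\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\newcommand{\I}{\mathrm{I}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathrm{Aff}}
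\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\bp}{\bar{\pi}}
\newcommand{\be}{\bar{\varepsilon}}

\title{Deformation rings and parabolic induction without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bs$ be an absolutely irreducible smooth mod $p$ representation of a Levi subgroup of a reductive group $G$ over $\Q_p$, and let $\bp$ be its parabolic induction. Hauseux, Schmidt and Sorensen showed that $\bs$ and $\bp$ have the same universal deformation ring if $\bs$ is supersingular and generic. We replace these hypotheses by a necessary and sufficient condition, for every $p$ and every $G$. It always holds if $p$ is odd and $G$ is split with connected center. For $p\geq5$ and $\bs$ admissible, we also determine the deformation ring of $\bp$ when the condition fails.
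\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F/\Q_p$, a connected reductive group $G$ over $F$ and a finite field $k$ of characteristic $p$. By the classification of Abe, Henniart, Herzig and Vignéras (\cite{AHHV}), parabolic induction is the last step in the construction of every irreducible admissible mod $p$ representation of $G$. The $p$-adic Langlands correspondence for $\GL_2(\Q_p)$ rests on a comparison of deformation rings (\cite{Pas13}), so one would like to know what this step does to deformations.

Let $P=LN$ be a parabolic subgroup, $\bs$ a smooth $k[L]$-module with scalar endomorphisms, and $\bp=\Ind_{P^-}^G\bs$. Induction defines a morphism of deformation functors $\Def_{\bs}\to\Def_{\bp}$, hence a homomorphism $R_{\bp}\to R_{\bs}$ of universal deformation rings. Hauseux, Schmidt and Sorensen (\cite[Thm.~1.1]{HSS}) proved that it is an isomorphism for admissible $\bs$ if $F\neq\Q_p$. For $F=\Q_p$ they assume that $\bs$ is supersingular, or more generally that some of its ordinary parts vanish, and that it is generic: $\bs^\alpha\otimes(\be^{-1}\circ\alpha)\not\simeq\bs$ for certain simple roots $\alpha$.

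\medskip

We settle the case $F=\Q_p$ for all irreducible $\bs$, admissible or not. Call a representation \emph{primitive} if it is not parabolically induced from a proper parabolic subgroup. Then $\bs$ is induced from a primitive irreducible representation $\bt$ of a standard Levi subgroup $M\subset L$: take $M$ minimal. If $\bs$ is supersingular, then $M=L$.

\begin{thm}\label{A}
Assume $F=\Q_p$. Let $\bs$ be an irreducible smooth $k[L]$-module with $\End_{k[L]}(\bs)=k$, and let $\Theta$ be the set of simple roots attached to $\bt$ in Definition \ref{theta}. The following are equivalent.
\begin{enumerate}
\item $\Theta\subset\Delta_L$.
\item $\Ind_{P^-}^G:\Def_{\bs}\to\Def_{\bp}$ is an isomorphism of functors on $\Art(\OO)$.
\item $R_{\bp}\to R_{\bs}$ is an isomorphism.
\item $\Ext^1_L(\bs,\bs)\to\Ext^1_G(\bp,\bp)$ is bijective.
\end{enumerate}
When they hold, induction is a bijection from the Banach lifts of $\bs$ to those of $\bp$, up to isomorphism.
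\end{thm}

Here $\Delta_L$ is the set of simple roots of $L$. Let $\Delta_M^{\perp,1}$ be the set of simple roots of $G$ which are orthogonal to $\Delta_M$ and have a one-dimensional root group. Such a root $\alpha$ extends to a character of $M$, and $\alpha^\vee$ is central in $M$. Let $\eta_\alpha:\Q_p^\times\to k^\times$ be the character by which $\alpha^\vee$ acts on $\bt$, and put $\psi_\alpha=\eta_\alpha\be$. Then $\bt^\alpha\otimes(\be^{-1}\circ\alpha)=\bt\otimes(\psi_\alpha^{-1}\circ\alpha)$, so genericity of $\bt$ fails at the roots in
\[
\Sigma=\{\alpha\in\Delta_M^{\perp,1}\mid\bt\otimes(\psi_\alpha^{-1}\circ\alpha)\simeq\bt\}.
\]
Comparing central characters gives
\begin{equation}\label{order}
\psi_\alpha^{\langle\alpha,\beta^\vee\rangle}=1\qquad(\alpha\in\Sigma,\ \beta\in\Delta_M^{\perp,1}).
\end{equation}
In particular $\Sigma=\Sigma_1\sqcup\Sigma_2$, where $\alpha\in\Sigma_i$ if $\psi_\alpha$ has order $i$. For a continuous homomorphism $\mu:M\to k$, let $[\mu]\in\Ext^1_M(\bt,\bt)$ be the class of the twist of $\bt$ by $1+\epsilon\mu:M\to k[\epsilon]^\times$.

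\begin{defn}\label{theta}
If $p=2$, put $\Theta=\Sigma$. If $p$ is odd, call a pair of distinct roots $\alpha,\beta\in\Sigma_1$ \emph{resonant} if $[\lambda\circ\alpha]=[\lambda\circ\beta]$ for all $\lambda\in\Hom(\Q_p^\times,k)$, and let $\Theta$ be the union of $\Sigma_2$ and the resonant pairs.
\end{defn}

Resonant pairs exist only for $p=3$ (Lemma \ref{resonant}). Thus $\Theta=\Sigma_2$ for $p\geq5$.

\begin{cor}\label{connected}
If $F=\Q_p$, $p$ is odd and $G$ is split with connected center, for instance $G=\GL_n(\Q_p)$, then $R_{\bp}\simeq R_{\bs}$ for every irreducible $\bs$ with scalar endomorphisms.
\end{cor}

\begin{exmp}
Let $G=\SL_3(\Q_3)$, let $M$ be the diagonal torus, and let $\bt$ send $\diag(t_1,t_2,t_3)$ to $\be(t_3/t_1)$. Both simple roots $\alpha,\beta$ lie in $\Sigma_1$, and $\alpha-\beta$ is the character $t_2^{-3}$. So they form a resonant pair. By Proposition \ref{tangent}, $\Ext^1_G(\bp,\bp)$ has dimension $5$, while $\Ext^1_M(\bt,\bt)$ has dimension $4$.
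\end{exmp}

Our second result describes the deformations which are not induced. For $\alpha\in\Sigma_2$, let $\af_\alpha\subset R_{\bt}$ be the closed ideal cutting out the lifts $\tau$ with $\tau^\alpha\otimes(\varepsilon^{-1}\circ\alpha)\simeq\tau$. Choose isomorphisms $\bar T_\alpha:\bt\to\bt\otimes(\psi_\alpha\circ\alpha)$. As linear automorphisms of $\bt$, any two of them commute or anticommute.

\begin{thm}\label{B}
In the setting of Theorem \ref{A}, assume that $p\geq5$ and that $\bs$ is admissible. Then $R_{\bp}$ is the quotient of $R_{\bt}[[t_\alpha:\alpha\in\Theta]]$ by the closed ideal generated by
\begin{enumerate}
\item the ideals $t_\alpha\af_\alpha$, and
\item the products $t_\alpha t_\beta$ such that $\bar T_\alpha\bar T_\beta=-\bar T_\beta\bar T_\alpha$.
\end{enumerate}
The kernel of $R_{\bp}\to R_{\bs}$ is generated by the $t_\alpha$ with $\alpha\notin\Delta_L$.
\end{thm}

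For principal series everything is explicit.

\begin{cor}\label{PS}
Let $G$ be split of rank $n$ over $\Q_p$ with $p\geq5$, let $\bar\chi:T\to k^\times$ be a smooth character of a split maximal torus, and let $\bp=\Ind_{B^-}^G\bar\chi$. Let $r$ be the number of simple roots $\alpha\in2X^*(T)$ for which $(\bar\chi\circ\alpha^\vee)\be$ has order $2$. Then
\[
R_{\bp}\simeq\OO[[x_1,y_1,\dots,x_n,y_n,t_1,\dots,t_r]]/(t_ix_i,\ t_iy_i:1\leq i\leq r).
\]
All Banach lifts of $\bp$ are induced from $T$ if and only if $r=0$.
\end{cor}

The case $r=1$ occurs for $\SL_2$ and $\mathrm{Sp}_{2n}$. When $p\leq3$ and $\Theta\neq\varnothing$, we determine the tangent space of $R_{\bp}$ and the smallest standard Levi subgroup containing $M$ from which all deformations are induced, but we do not obtain a presentation of $R_{\bp}$.

\medskip

The closest results since \cite{HSS} concern tangent spaces. For $G$ split with connected center and $\bs$ supersingular, Hauseux computed the cokernel in (4) (\cite[Thm.~1.4]{Hau18}, and \cite[Thm.~1.2]{Hau17} for principal series). For other groups he gave bounds. Heyer's geometrical lemma (\cite{HeyG}) computes the derived coinvariants of any induced representation. For $\GL_2(\Q_p)$, non-generic principal series are treated by Emerton (\cite{Eme}) and Paškūnas (\cite[§~9]{Pas13}). Banach representations of $\SL_2(\Q_p)$ are studied by restriction from $\GL_2(\Q_p)$ in \cite{BS}.

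In Section \ref{s2} we use Heyer's results to measure the failure of an extension to be induced, and we identify a class in $\Ext^2$ by reduction to $\GL_2(\Q_p)$, as Hauseux does. In Section \ref{s3} we prove Theorem \ref{A} by the induction on length used in \cite{Eme,HSS}. A bijection on tangent spaces is not enough, because $R_{\bs}$ is not known to be smooth. The additional step is to contract the $\Ext^2$-class against central elements, which act by scalars on every lift. In Section \ref{s4} we deduce Theorem \ref{B} from Paškūnas' description of a generic block of $\GL_2(\Q_p)$.

\subsection{Notation and conventions}

\subsubsection{Coefficient algebras}
Let $\OO$ be the ring of integers of a finite extension of $\Q_p$ with residue field $k$. Let $\Art(\OO)$ be the category of Artinian local $\OO$-algebras with residue field $k$. A \emph{lift} of a smooth $k[G]$-module $\bp$ over $A\in\Art(\OO)$ is a smooth $A[G]$-module $\pi$, free over $A$, with an isomorphism $\pi/\m_A\pi\simeq\bp$. The isomorphism classes of lifts form $\Def_{\bp}(A)$. If $\End_{k[G]}(\bp)=k$, then $\Def_{\bp}$ is pro-represented by a profinite local ring $R_{\bp}$, and its tangent space is $\Ext^1_G(\bp,\bp)$ (\cite{Sch}, \cite[Thm.~4.10, Lem.~4.11]{HSS}). Banach lifts are lifts over $\OO$ in the sense of \cite[§~3]{HSS}.

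All $\Ext$-groups are Yoneda groups of smooth modules, over $k$ unless a ring is indicated. We write $\varepsilon(x)=x|x|$ for $x\in\Q_p^\times$, and $\be$ for its reduction.

\subsubsection{Reductive $p$-adic groups}
Algebraic groups are identified with their $F$-points. We fix a maximal split torus $S$ in a minimal parabolic subgroup $B$, with Weyl group $W$ and simple roots $\Delta$. Throughout, $M\subset L$ are standard Levi subgroups. The parabolic subgroups opposite to the standard ones are $P^-=LN^-$ and $Q=MU$, so that $Q\subset P^-$ and $N^-\subset U$. We write $\I_L^G=\Ind_{P^-}^G$ and $\I_M^L=\Ind_{Q\cap L}^L$. A superscript $w$ (or $\alpha$) denotes conjugation by a representative of $w$ (or $s_\alpha$). We put $H=\SL_2(\Q_p)$, and $B_2^-\subset\GL_2(\Q_p)$ is the lower triangular subgroup.

\section{Parabolic induction and extensions over Artinian rings}\label{s2}

\subsection{Smooth parabolic induction}

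Over $A\in\Art(\OO)$, parabolic induction is exact, transitive and fully faithful (\cite[Thm.~5.3]{Vig}). It commutes with base change, and it preserves and reflects freeness over $A$ (\cite[Lem.~2.1]{HSS}). Hence it is injective on deformations. Moreover, if a lift of $\I_L^G\bs$ is isomorphic to $\I_L^G\sigma$ for some smooth $A[L]$-module $\sigma$, then it is induced from a lift of $\bs$.

\begin{lem}\label{primitive}
Let $\bt$ be a primitive irreducible $k[M]$-module and $M'U'\subset M$ a proper parabolic subgroup. If $\bt_{U'}\neq0$, then $\Hom_M(\Ind_{M'U'}^MX,\bt)=0$ for every smooth $k[M']$-module $X$.
\end{lem}

\begin{proof}
Otherwise $\bt$ is the image of a map $\Ind_{M'U'}^MX\to\Ind_{M'U'}^M\bt_{U'}$. This map is induced from some $f:X\to\bt_{U'}$. By exactness, $\bt$ is induced from the image of $f$.
\end{proof}

\begin{lem}\label{hom}
Let $\rho,\rho'$ be lifts over $A$ of a smooth $k[L]$-module with scalar endomorphisms. There is an ideal $\bfr\subset\m_A$ with the following properties.
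\begin{enumerate}
\item For a proper ideal $\cf$, one has $\rho/\cf\rho\simeq\rho'/\cf\rho'$ if and only if $\bfr\subset\cf$.
\item If $T:\rho/\bfr\rho\to\rho'/\bfr\rho'$ is an isomorphism, then $t\mapsto tT$ is a bijection from $\{t\in A\mid t\bfr=0\}$ onto $\Hom_{A[L]}(\rho,\rho')$.
\end{enumerate}
In particular $\End_{A[L]}(\rho)=A$.
\end{lem}

\begin{proof}
On finite $A$-modules, the functor $h(X)=\Hom_{A[L]}(\rho,\rho'\otimes_AX)$ is $A$-linear and left exact, and $h(k)=k$. So its values are finite. With $\vee$ denoting Pontrjagin duality, $X\mapsto h(X^\vee)^\vee$ is right exact, hence of the form $Y\otimes_A-$. Thus $h=\Hom_A(Y,-)$. Since $h(k)=k$, we have $Y\simeq A/\bfr$ with $\bfr$ proper. An element of $h(A/\cf)$ is an isomorphism exactly when its image in $h(k)$ is non-zero, that is, when the corresponding map $A/\bfr\to A/\cf$ is onto. Both assertions follow.
\end{proof}

\subsection{Bruhat cells}

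Let $\bt$ be any smooth $k[M]$-module, and put $\bs=\I_M^L\bt$ and $\bp=\I_M^G\bt$. The Bruhat decomposition filters $\bp|_Q$, with graded pieces
\[
C_w=\cind_{Q\cap w^{-1}Qw}^Q\bt^w.
\]
Here $w$ runs over the minimal length representatives of $W_M\backslash W/W_M$. Put $Q_w=M\cap w^{-1}Qw$, $U_w=U\cap w^{-1}Qw$ and $d_w=\dim_{\Q_p}U/U_w$. Then $d_w$ is the sum of the $\Q_p$-dimensions of the root spaces of the positive roots made negative by $w$. So $d_w\geq1$ for $w\neq1$. Moreover $d_w=1$ exactly when $F=\Q_p$ and $w=s_\alpha$, with $\alpha\in\Delta\setminus\Delta_M$ having a one-dimensional root group.

We use the following results on derived categories of smooth representations over $k$.

\begin{thm}[Heyer]\label{heyer}
\leavevmode
\begin{enumerate}
\item Let $U'$ be a unipotent group, closed and normal in a $p$-adic Lie group $G'$. Inflation $\mathrm D(G'/U')\to\mathrm D(G')$ is fully faithful and has a left adjoint $\LL_{U'}$, which commutes with restriction to closed subgroups containing $U'$. For a representation $X$, the complex $\LL_{U'}X$ lies in degrees $\leq0$, with $H^0=X_{U'}$.
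\item There is a character $\delta_w$ such that
$\LL_UC_w\simeq\Ind_{Q_w}^M(\delta_w\otimes\LL_{U_w}\bt^w)[d_w]$.
\item If $F=\Q_p$ and $\alpha\in\Delta_M^{\perp,1}$, then $\LL_UC_{s_\alpha}\simeq\bt^\alpha\otimes(\be^{-1}\circ\alpha)[1]$.
\end{enumerate}
\end{thm}

For (1), see Thm.~3.2.3, Prop.~3.2.19 and Ex.~3.4.24 of \cite{HeyL}. Part (2) computes the graded pieces of the geometrical lemma \cite[Thm.~A]{HeyG}. It follows from the compatibilities of $\LL_U$ with compact induction in \cite[§~2.2]{HeyG}, applied to $Q\cap w^{-1}Qw\subset Q_wU\subset Q$. Part (3) is a case of the explicit formula for $\delta_w$ in that paper; compare \cite[Cor.~3.3.9]{Hau18}.

\begin{cor}\label{cells}
Let $w\neq1$. Then $(C_w)_U=0$, and $\Ext^1_Q(C_w,\bt)=0$ if $d_w\geq2$. Suppose $F=\Q_p$ and $\bt$ is primitive and irreducible with scalar endomorphisms. Then $\Ext^1_Q(C_w,\bt)$ has dimension $1$ if $w=s_\alpha$ with $\alpha\in\Sigma$, and it is zero otherwise.
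\end{cor}

\begin{proof}
We have $\Ext^1_Q(C_w,\bt)=\Hom(\LL_UC_w,\bt[1])$, and $\LL_UC_w$ lies in degrees $\leq-d_w$. This gives the first assertions. Let $w=s_\alpha$ with $d_w=1$. The group $U_w$ acts on $\bt^w$ through the unipotent radical $U'$ of $Q_w$, so
\[
\Ext^1_Q(C_w,\bt)=\Hom_M\bigl(\Ind_{Q_w}^M(\delta_w\otimes(\bt_{U'})^w),\bt\bigr).
\]
If $\alpha$ is not orthogonal to $\Delta_M$, then $Q_w\neq M$ and this vanishes by Lemma \ref{primitive}. Otherwise apply Theorem \ref{heyer}(3).
\end{proof}

\subsection{Induced extensions}

For a smooth $A[L]$-module $\rho$, let $K_L(\rho)$ be the kernel of the evaluation map $\I_L^G\rho\to\rho$. The functor $K_L$ is exact and $A$-linear. By dévissage and Corollary \ref{cells} (with $M=L$),
\begin{equation}\label{coinv}
K_L(\rho)_{N^-}=0.
\end{equation}

\begin{prop}\label{sequence}
For every smooth $A[L]$-module $\rho$ there is an exact sequence
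\begin{multline*}
0\to\Ext^1_{A[L]}(\rho,\bs)\xrightarrow{\I_L^G}\Ext^1_{A[G]}(\I_L^G\rho,\bp)\\
\xrightarrow{\res}\Ext^1_{A[Q]}(K_L(\rho),\bt)\xrightarrow{\partial}\Ext^2_{A[Q]}(\rho,\bt).
\end{multline*}
Every class in the third group is pulled back from $\Ext^1_{k[Q]}(K_L(\rho/\m_A\rho),\bt)$.
\end{prop}

\begin{proof}
Apply $\Hom_{A[Q]}(-,\bt)$ to $0\to K_L(\rho)\to\I_L^G\rho\to\rho\to0$. By \eqref{coinv} we have $\Hom_{A[Q]}(K_L(\rho),\bt)=0$. Frobenius reciprocity identifies $\Ext^1_{A[Q]}(\I_L^G\rho,\bt)$ with $\Ext^1_{A[G]}(\I_L^G\rho,\bp)$.

On an extension of $\rho$ by $\bt$, the action of $N^-$ is given by a homomorphism $N^-\to\Hom_A(\rho,\bt)$. It is trivial because $N^-$ is divisible and the target is killed by $p$. Hence
\[
\Ext^1_{A[Q]}(\rho,\bt)=\Ext^1_{A[Q\cap L]}(\rho,\bt)=\Ext^1_{A[L]}(\rho,\bs).
\]
The first map is $\I_L^G$ because evaluation is natural in $\rho$.

Now let $X$ be an extension of $K_L(\rho)$ by $\bt$. There is a $Q$-equivariant exact sequence
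\[
K_L(\Tor_1^A(k,\rho))\to\bt\to X/\m_AX\to K_L(\rho/\m_A\rho)\to0,
\]
since the exact functor $K_L$ commutes with $\Tor^A_i(k,-)$. The first arrow vanishes by \eqref{coinv}. So $X$ is the pullback of the extension $X/\m_AX$.
\end{proof}

\subsection{Classes of rank one}\label{rankone}

Let $F=\Q_p$ and $\alpha\in\Delta_M^{\perp,1}$. Let $M_\alpha$ be the standard Levi subgroup with simple roots $\Delta_M\cup\{\alpha\}$. The root groups of $\pm\alpha$ generate a normal subgroup of $M_\alpha$ of type $A_1$. So there is a homomorphism $\varphi_\alpha:H\to M_\alpha$ with $\varphi_\alpha(\diag(t,t^{-1}))=\alpha^\vee(t)$ and
\[
m\varphi_\alpha(h)m^{-1}=\varphi_\alpha(d_mhd_m^{-1}),\qquad d_m=\diag(\alpha(m),1),\quad m\in M.
\]
In particular, a representative of $s_\alpha$ conjugates $m$ to $\alpha^\vee(\alpha(m))^{-1}m$. Put $\Gamma=H\rtimes M$, and define
\[
q:\Gamma\to M_\alpha,\ (h,m)\mapsto\varphi_\alpha(h)m,\qquad r:\Gamma\to\GL_2(\Q_p),\ (h,m)\mapsto hd_m.
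\]
The map $q$ is open and onto. Its kernel consists of the central elements
\[
\kappa(t)=(\diag(t^{-1},t),\alpha^\vee(t)),
\]
and $r(\kappa(t))$ is the scalar matrix $t$.

Let $\chi$ be an $A^\times$-valued character of the diagonal torus. Let $V$ be a smooth $A[M]$-module on which $\alpha^\vee(t)$ acts by $\chi(\diag(t,t))^{-1}$, and regard it as a module over $\Gamma/H$. Then
\begin{equation}\label{tensor}
q^*\I_M^{M_\alpha}\bigl(V\otimes(\chi\circ d)\bigr)\simeq r^*\bigl(\Ind_{B_2^-}^{\GL_2(\Q_p)}\chi\bigr)\otimes_AV.
\end{equation}
Indeed, both sides are induced from the representation $r^*\chi\otimes V$ of the group $q^{-1}(Q\cap M_\alpha)=r^{-1}(B_2^-)$.

From now on $\bt$ is primitive and irreducible with scalar endomorphisms. We do not assume that $\bs=\I_M^L\bt$ is irreducible. If $p$ is odd, then $\Hom(\Q_p^\times,k)$ has dimension $2$, and $H^2(\Q_p^\times,k)$ is its second exterior power.

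\begin{prop}\label{classes}
The space $\Ext^1_Q(K_L(\bs),\bt)$ has a basis $(e_\alpha)_{\alpha\in\Sigma\setminus\Delta_L}$ with the following properties.
\begin{enumerate}
\item Restriction from $K_M(\bt)$ to $K_L(\bs)$ sends $e_\alpha$ to $e_\alpha$ if $\alpha\notin\Delta_L$, and to $0$ otherwise.
\item $\partial e_\alpha$ is the pullback along $\bs\to\bt$ of a class $\theta_\alpha\in\Ext^2_Q(\bt,\bt)$.
\item If $p=2$ or $\alpha\in\Sigma_2$, then $\theta_\alpha=0$. If $p$ is odd, there is a basis $\lambda_1,\lambda_2$ of $\Hom(\Q_p^\times,k)$ such that $\theta_\alpha$ is the Yoneda product $[\lambda_1\circ\alpha][\lambda_2\circ\alpha]$ for all $\alpha\in\Sigma_1$.
\end{enumerate}
\end{prop}

\begin{proof}
The module $K_L(\bs)$ consists of the functions in $\bp$ which vanish on $P^-$. For $\alpha\in\Sigma$, the set $Q\cup Qs_\alpha Q$ is a parabolic subgroup. Restricting functions to these subgroups gives a surjection
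\[
K_L(\bs)\to\bigoplus_{\alpha\in\Sigma\setminus\Delta_L}C_{s_\alpha}.
\]
Its kernel is filtered by other modules $C_w$ with $w\neq1$. By Corollary \ref{cells}, it induces an isomorphism on $\Ext^1_Q(-,\bt)$. So (1) and (2) hold if $e_\alpha$ is pulled back from any generator of $\Ext^1_Q(C_{s_\alpha},\bt)$, and $\theta_\alpha$ is the splice of that generator with
\begin{equation}\label{alphaseq}
0\to C_{s_\alpha}\to\I_M^{M_\alpha}\bt\to\bt\to0.
\end{equation}

We now choose the generators. For a character $\eta$ put $\Pi_\eta=\Ind_{B_2^-}^{\GL_2(\Q_p)}(1\otimes\eta^{-1})$ and $\psi=\eta\be$. Let $\Aff$ be the group of matrices $\left(\begin{smallmatrix}a&0\\b&1\end{smallmatrix}\right)$, with unipotent radical $U_2$. We view characters of $\Q_p^\times$ as characters of $\Aff$ through $a$. Evaluation at $1$ gives a sequence of $\Aff$-modules
\begin{equation}\label{affseq}
0\to C_\eta\to\Pi_\eta\to k\to0.
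\end{equation}
By Theorem \ref{heyer}, $\LL_{U_2}C_\eta\simeq\psi^{-1}[1]$. This isomorphism is a class $f_\eta\in\Ext^1_{\Aff}(C_\eta,\psi^{-1})$ whose restriction to $U_2$ is non-zero. Splicing it with \eqref{affseq} gives
\[
u_\eta\in\Ext^2_{\Aff}(k,\psi^{-1})=H^2(\Q_p^\times,\psi^{-1}).
\]
This group vanishes if $\psi\neq1$.

The map $r$ induces a homomorphism $r_\alpha:Q\to Q\cap M_\alpha\to\Aff$. By \eqref{tensor}, the sequence \eqref{alphaseq} is obtained from \eqref{affseq} with $\eta=\eta_\alpha$ by applying $r_\alpha^*(-)\otimes\bt$. Fix an isomorphism $(\psi_\alpha^{-1}\circ\alpha)\otimes\bt\simeq\bt$, taking the identity if $\alpha\in\Sigma_1$. Then $r_\alpha^*f_\eta\otimes\bt$ lies in $\Ext^1_Q(C_{s_\alpha},\bt)$. It is non-zero on the root group of $-\alpha$, so we take it as our generator. Thus $\theta_\alpha=r_\alpha^*u_\eta\otimes\bt$.

It remains to show that $u=u_{\be^{-1}}$ vanishes if and only if $p=2$. For $p$ odd we can then write $u=\lambda_1\cup\lambda_2$. Take $G=\GL_2(\Q_p)$, $L=M$ the diagonal torus and $\bt=1\otimes\be$. Here $r_\alpha$ has a section, so $\theta_\alpha=0$ if and only if $u=0$. By Proposition \ref{sequence}, this happens exactly when $\Ext^1_M(\bt,\bt)\to\Ext^1_G(\bp,\bp)$ is not onto. By \cite[Thm.~1.2]{Hau17}, this map is bijective for $p$ odd and has a one-dimensional cokernel for $p=2$.
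\end{proof}

\section{Parabolic induction and deformations: the criterion}\label{s3}

We keep the assumptions of Subsection \ref{rankone}. For $\gamma\in X^*(M)\otimes k$ and $\lambda\in\Hom(\Q_p^\times,k)$, define $\lambda\circ\gamma\in\Hom(M,k)$ by linearity. Call $\gamma$ \emph{null} if $[\lambda\circ\gamma]=0$ for all $\lambda$. Null elements form a subspace. Since $\beta^\vee(t)$ acts by a scalar on a split self-extension of $\bt$,
\begin{equation}\label{null}
\langle\gamma,\beta^\vee\rangle=0\text{ in }k\qquad(\gamma\text{ null},\ \beta\in\Delta_M^{\perp,1}).
\end{equation}
For $c\in k^{\Sigma_1}$ and a cocharacter $\nu$ of $S$, put
\[
\gamma_\nu(c)=\sum_{\alpha\in\Sigma_1}c_\alpha\langle\alpha,\nu\rangle\,\alpha\in X^*(M)\otimes k.
\]

\subsection{Contraction against the center}

\begin{prop}\label{contraction}
Let $p$ be odd, $A\in\Art(\OO)$, and let $\sigma'$ be a lift of $\bs$ over a quotient of $A$. Let $c\in k^{\Sigma_1}$, and suppose that the pullback of $\sum c_\alpha\theta_\alpha$ to $\Ext^2_{A[Q]}(\sigma',\bt)$ is zero. Then $\gamma_\nu(c)$ is null for every cocharacter $\nu$ of $S$ which is central in $L$.
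\end{prop}

\begin{proof}
We work with smooth $A[Q\cap L]$-modules. Let $t\in\Q_p^\times$ and $g=\nu(t)$. By Lemma \ref{hom}, $g$ acts on $\sigma'$ by a scalar, which we lift to $\zeta\in A^\times$. The operator $D=\zeta^{-1}g-1$ is an endomorphism of every module and commutes with all morphisms. It kills $\sigma'$ and its quotient $\bt$.

\medskip\noindent\textbf{Step 1.} For modules $X,Y$ killed by $D$, there is an additive map
\[
\iota_D:\Ext^2(X,Y)\to\Ext^1(X,Y),
\]
natural in $X$ and $Y$.

\medskip
Given an exact sequence $0\to Y\to X_1\xrightarrow{d}X_0\to X\to0$, put
\[
\tilde X=\{(v,w)\in X_0\oplus X_1\mid Dv=dw\}\big/\{(dw,Dw)\mid w\in X_1\}.
\]
The map $\tilde X\to X$ given by the first coordinate is onto because $DX=0$. Its kernel is represented by the pairs $(0,y)$ with $y\in Y$, and these inject because $DY=0$. So $\tilde X$ is an extension of $X$ by $Y$. The construction is functorial in the exact sequence. Hence it respects Yoneda equivalence, pullbacks, pushouts and direct sums, and therefore Baer sums.

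\medskip\noindent\textbf{Step 2.} For $\mu_1,\mu_2\in\Hom(M,k)$ we have $\iota_D([\mu_1][\mu_2])=[\mu_2(g)\mu_1-\mu_1(g)\mu_2]$.

\medskip
Represent $[\mu]$ by $\bt\oplus\bt$ with the action $m(v',v'')=(mv'+\mu(m)mv'',mv'')$. Then $D(v',v'')=(\mu(g)v'',0)$. Take for $X_1$ and $X_0$ the modules representing $[\mu_1]$ and $[\mu_2]$, with $d(w',w'')=(w'',0)$. The equation $Dv=dw$ reads $w''=\mu_2(g)v''$. The map
\[
(v,w)\mapsto(w'-\mu_1(g)v',\,v'')
\]
identifies $\tilde X$ with the module representing $[\mu_2(g)\mu_1-\mu_1(g)\mu_2]$.

\medskip\noindent\textbf{Step 3.} Conclusion.

\medskip
By Step 2, $\iota_D(\sum c_\alpha\theta_\alpha)=[\lambda_t\circ\gamma_\nu(c)]$, where $\lambda_t=\lambda_2(t)\lambda_1-\lambda_1(t)\lambda_2$. Let $\tilde X$ be the self-extension of $\bt$ with this class. By hypothesis and naturality, its pullback to $\sigma'$ splits. So $\sigma'\to\bt$ lifts to a map $\sigma'\to\tilde X$. Both $\m_A$ and $U\cap L$ act trivially on $\tilde X$. The map therefore factors through $\bs_{U\cap L}$, which is $\bt$ by \eqref{coinv}. Thus $\tilde X$ splits. Finally, the $\lambda_t$ span $\Hom(\Q_p^\times,k)$.
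\end{proof}

\subsection{Resonant pairs}

We view sets of simple roots as Dynkin diagrams.

\begin{lem}\label{resonant}
If $\{\alpha,\beta\}$ is resonant, then $p=3$ and $\{\alpha,\beta\}$ is a connected component of $\Delta_M^{\perp,1}$, of type $A_2$.
\end{lem}

\begin{proof}
The element $\alpha-\beta$ is null. By \eqref{null}, both $\langle\alpha,\beta^\vee\rangle$ and $\langle\beta,\alpha^\vee\rangle$ are congruent to $2$ modulo $p$. They are therefore non-zero, so one of them is $-1$. This forces $p=3$, and then the other is $-1$ too.

Let $\delta$ be a third root in $\Delta_M^{\perp,1}$. The integers $\langle\alpha,\delta^\vee\rangle$ and $\langle\beta,\delta^\vee\rangle$ are congruent modulo $3$ and lie in $\{0,-1,-2\}$. One of them is zero because a Dynkin diagram has no triangle. So both are zero.
\end{proof}

\begin{lem}\label{dynkin}
Let $p$ be odd and $c\in k^{\Sigma_1}$. Suppose that $\gamma_\nu(c)$ is null for every cocharacter $\nu$ of $S$ orthogonal to $\Delta_M\cup\Theta$. Then $c_\alpha=0$ for all $\alpha\in\Sigma_1\setminus\Theta$.
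\end{lem}

\begin{proof}
Let $\alpha\in\Sigma_1\setminus\Theta$, and let $\Psi$ be its connected component in $\Sigma$.

Suppose that $\Psi$ is not simply laced. Its Cartan matrix has determinant $1$ or $2$. So some integral combination $\nu$ of its coroots satisfies $\langle\alpha,\nu\rangle=2$ and is orthogonal to the other roots of $\Psi$. It is also orthogonal to $\Delta_M$ and to $\Sigma\setminus\Psi$. Hence $2c_\alpha\alpha$ is null, and \eqref{null} gives $4c_\alpha=0$.

Suppose that $\Psi$ is simply laced. By \eqref{order}, a root of $\Sigma_2$ has no neighbor joined to it by a simple edge. Together with Lemma \ref{resonant}, this shows that $\Psi\cap\Theta=\varnothing$. So $\gamma_{\beta^\vee}(c)$ is null for every $\beta\in\Psi$, and \eqref{null} gives
\begin{equation}\label{quadrics}
\sum_{\delta\in\Psi}c_\delta\langle\delta,\beta^\vee\rangle\langle\delta,\beta'^\vee\rangle=0\qquad(\beta,\beta'\in\Psi).
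\end{equation}
If $\Psi=\{\alpha\}$, this says $4c_\alpha=0$.

Let $|\Psi|\geq3$. Taking for $\beta,\beta'$ two distinct neighbors of a vertex $\delta$ gives $c_\delta=0$. Thus $c$ vanishes at all vertices which are not leaves. If $\beta$ is a leaf, its neighbor is not a leaf, so the case $\beta'=\beta$ gives $4c_\beta=0$.

Let $\Psi=\{\alpha,\beta\}$. Then \eqref{quadrics} gives $c_\alpha+c_\beta=0$ and $4c_\alpha+c_\beta=0$. If $c_\alpha\neq0$, then $p=3$ and $\gamma_{\alpha^\vee}(c)=-c_\alpha(\alpha-\beta)$. Since this element is null, the pair is resonant. This contradicts $\alpha\notin\Theta$.
\end{proof}

\subsection{Tangent spaces}

\begin{prop}\label{tangent}
The map $\res$ identifies the cokernel of $\Ext^1_M(\bt,\bt)\to\Ext^1_G(\bp,\bp)$ with the subspace of $\bigoplus_{\alpha\in\Sigma}ke_\alpha$ which has the following basis.
\begin{enumerate}
\item If $p=2$: all the $e_\alpha$.
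\item If $p$ is odd: the $e_\alpha$ with $\alpha\in\Sigma_2$, and one vector $e_\alpha-e_\beta$ for each resonant pair.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{sequence} with $L=M$ and $A=k$, the cokernel is the kernel of $e_\alpha\mapsto\theta_\alpha$. By Proposition \ref{classes}(3), the listed vectors lie in this kernel. They are independent by Lemma \ref{resonant}. This settles $p=2$.

Let $p$ be odd and $\sum c_\alpha\theta_\alpha=0$ with $c\in k^{\Sigma_1}$. Proposition \ref{contraction} shows that $\gamma_\nu(c)$ is null for all $\nu$ central in $M$. By Lemma \ref{dynkin}, $c$ is supported on the resonant pairs. For such a pair $\{\alpha,\beta\}$, pairing $\gamma_{\alpha^\vee}(c)$ with $\alpha^\vee$ gives $4c_\alpha+c_\beta=0$. As $p=3$, we get $c_\beta=-c_\alpha$.
\end{proof}

\subsection{Induced deformations}

\begin{thm}\label{criterion}
Let $L\supset M$ be any standard Levi subgroup and $\bs=\I_M^L\bt$. Then conditions (1)--(4) of Theorem \ref{A} are equivalent.
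\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by pro-representability. They imply (4) on taking $A=k[\epsilon]$.

Suppose that some $\alpha\in\Theta$ is not in $\Delta_L$. By Proposition \ref{tangent}, there is a class $\xi\in\Ext^1_G(\bp,\bp)$ whose restriction to $K_M(\bt)$ has non-zero coefficient at $e_\alpha$. By Proposition \ref{classes}(1), its restriction to $K_L(\bs)$ is non-zero. By Proposition \ref{sequence}, $\xi$ is not induced from $L$. So (4) implies (1).

It remains to prove that (1) implies (2). Induction is transitive and injective on deformations. It is therefore enough to prove surjectivity when $\Delta_L=\Delta_M\cup\Theta$. We argue by induction on the length of $A$, the case $A=k$ being clear.

Let $\pi$ be a lift of $\bp$ over $A\neq k$. Choose $a\neq0$ in $A$ with $a\m_A=0$. Then $a\pi\simeq\bp$, and by induction $\pi/a\pi\simeq\I_L^G\sigma'$ for a lift $\sigma'$ of $\bs$ over $A/aA$. So $\pi$ defines a class $\xi\in\Ext^1_{A[G]}(\I_L^G\sigma',\bp)$. By Propositions \ref{sequence} and \ref{classes}, $\res\xi$ is the pullback of a sum
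\[
\sum_{\alpha\in\Sigma\setminus\Theta}c_\alpha e_\alpha,\qquad c_\alpha\in k.
\]
If $p=2$, the sum is empty. If $p$ is odd, then $\Sigma\setminus\Theta\subset\Sigma_1$, and we extend $c$ by zero to $\Sigma_1$. Since $\partial\res\xi=0$, the pullback of $\sum c_\alpha\theta_\alpha$ to $\Ext^2_{A[Q]}(\sigma',\bt)$ vanishes. A cocharacter orthogonal to $\Delta_M\cup\Theta$ is central in $L$. So Proposition \ref{contraction} and Lemma \ref{dynkin} give $c=0$.

In both cases $\res\xi=0$. By Proposition \ref{sequence}, $\pi\simeq\I_L^G\sigma$ for a smooth $A[L]$-module $\sigma$. Hence $\pi$ is induced from a lift of $\bs$.
\end{proof}

The same induction on length applies when $F\neq\Q_p$, to any smooth $\bs$ and with $M=L$. In that case $d_w\geq2$ for all $w\neq1$, so the target of $\res$ is zero. This removes admissibility from the result of \cite{HSS}, and is essentially a consequence of \cite[Thm.~B]{HeyG}.

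\begin{proof}[Proof of Corollary \ref{connected}]
Let $\alpha\in\Sigma$. Since the center is connected, there is a cocharacter $\nu$ with $\langle\alpha,\nu\rangle=1$ which is orthogonal to the other simple roots. It is central in $M$. Evaluating central characters on $\nu(t)$ gives $\psi_\alpha=1$. For $\beta\neq\alpha$ and $\lambda(t)\neq0$, the element $\nu(t)$ acts by a scalar on the extension $[\lambda\circ\beta]$ but not on $[\lambda\circ\alpha]$. So $\Theta=\varnothing$.
\end{proof}

\subsection{Application to Banach lifts}

The next corollary, with $A=\OO$, completes the proof of Theorem \ref{A}. Lifts over a complete Noetherian ring are the orthonormalizable continuous lifts of \cite[§~3]{HSS}.

\begin{cor}
If $\Theta\subset\Delta_L$, then $\Def_{\bs}(A)\to\Def_{\bp}(A)$ is bijective for every complete Noetherian local $\OO$-algebra $A$ with residue field $k$.
\end{cor}

\begin{proof}
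Continuous induction is fully faithful (\cite[Cor.~3.11]{HSS}), which gives injectivity. Let $\pi$ be a lift over $A$. By Theorem \ref{criterion}, $\pi/\m_A^n\pi\simeq\I_L^G\sigma_n$ for all $n$. By full faithfulness, the transition maps come from isomorphisms $\sigma_{n+1}/\m_A^n\sigma_{n+1}\simeq\sigma_n$. Then $\sigma=\varprojlim\sigma_n$ is a lift of $\bs$, and $\pi\simeq\I_L^G\sigma$, by \cite[Lem.~3.1, Prop.~3.9]{HSS}.
\end{proof}

\section{Parabolic induction and deformations: the ring}\label{s4}

In this section $F=\Q_p$ and $p\geq5$.

\subsection{A block of $\GL_2(\Q_p)$}

Fix a character $\psi:\Q_p^\times\to k^\times$ of order $2$, with lift $\tilde\psi:\Q_p^\times\to\{\pm1\}$. Put $\eta=\psi\be^{-1}$, $\tilde\eta=\tilde\psi\varepsilon^{-1}$ and $\Pi=\Pi_\eta$. For $\mu:\Q_p^\times\to1+\m_A$ put
\[
\Pi(\mu)=\Ind_{B_2^-}^{\GL_2(\Q_p)}(\mu\otimes\mu^{-1}\tilde\eta^{-1}).
\]
These characters $\mu$ are the $A$-points of the Iwasawa algebra $\Lambda$ of the pro-$p$ completion of $\Q_p^\times$. We have $\Lambda=\OO[[x,y]]$, where $x=[p]-[p]^{-1}$ and $y=[1+p]-[1+p]^{-1}$ generate the augmentation ideal.

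Consider the category of locally finite smooth $\OO$-torsion representations of $\GL_2(\Q_p)$ with central character $\tilde\eta^{-1}$. Let $J$ be an injective envelope of $\Pi$ in it. A prime denotes the twist by $\tilde\psi\circ\det$. Since $\psi\neq1,\be^{\pm1}$, the representations $\Pi$ and $\Pi'$ are irreducible and form a generic block. Let $\ZZ$ be the center of this block.

\begin{thm}[Paškūnas]\label{paskunas}
\leavevmode
\begin{enumerate}
\item $\ZZ$ is the universal deformation ring, with determinant $\tilde\psi\varepsilon^2$, of the Galois pseudocharacter $\be+\psi\be$. It is a power series ring over $\OO$ in three variables. It acts on $\Ind_{B_2^-}^{\GL_2(\Q_p)}(\delta_1\varepsilon^{-1}\otimes\delta_2)$ through the point $\delta_1+\delta_2$.
\item $\ZZ=\End(J)=\End(J')$. The $\ZZ$-modules $\Hom(J,J')$ and $\Hom(J',J)$ are free of rank one, and the product of their generators generates the reducibility ideal of $\ZZ$.
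\end{enumerate}
\end{thm}

See \cite[§~8, App.~B]{Pas13}. The action on representations is also described in \cite[Thm.~1.2]{PT}, and the multiplication table in \cite[Prop.~3.12]{Pas17}.

The four quadratic twists of $\Pi$ are pairwise non-isomorphic. By Clifford theory, $\Pi|_H$ is therefore irreducible with scalar endomorphisms. Let $\CC$ be the category of smooth $\OO[H]$-modules which are unions of submodules of finite length with all constituents $\Pi|_H$.

\begin{lem}\label{ring}
$J|_H$ is an injective envelope of $\Pi|_H$ in $\CC$. Its endomorphism ring is $\EE=\ZZ\oplus\ZZ z$, where
\[
\ZZ=\OO[[x,y,z^2]],\qquad zx=-xz,\qquad zy=-yz.
\]
Conjugation by $\GL_2(\Q_p)$ fixes $\ZZ$ and multiplies $z$ by $\tilde\psi\circ\det$. On $\Pi(\mu)$, the elements $x,y,z^2$ of $\ZZ$ act by $x(\mu),y(\mu),0$.
\end{lem}

\begin{proof}
The central character extends each $X\in\CC$ to the subgroup $\Q_p^\times H$, which has index $4$ in $\GL_2(\Q_p)$. Then $\Hom_H(X,J)=\Hom_{\GL_2(\Q_p)}(\Ind X,J)$. This functor is exact, and it sends $\Pi$ to $k$. This proves the first assertion.

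The group $\GL_2(\Q_p)/\Q_p^\times H$ acts on $\EE$, with eigenspaces $\Hom(J\otimes(\chi\circ\det),J)$ for $\chi^2=1$. Only $\chi=1$ and $\chi=\tilde\psi$ preserve the block. So $\EE=\ZZ\oplus\ZZ z$, where $z$ generates $\Hom(J',J)$. Viewed as a map $J\to J'$, it generates $\Hom(J,J')$. Hence $z^2$ generates the reducibility ideal.

The ring $\ZZ$ acts on $\Pi(\mu)$ through the point $\mu\varepsilon+\mu^{-1}\tilde\psi\varepsilon$. These points are exactly the reducible pseudocharacters, so this action identifies $\ZZ/(z^2)$ with $\Lambda$.

Twisting by $\tilde\psi\circ\det$ induces an involution $\iota$ of $\ZZ$, and $zb=\iota(b)z$ for $b\in\ZZ$. In particular $\iota(z^2)=z^2$. By Theorem \ref{paskunas}(1), $\ZZ$ acts on $\Pi(\mu)$ and on $\Pi(\mu^{-1})'$ through the same point. So $\iota$ induces $\mu\mapsto\mu^{-1}$ on $\Lambda$, which negates $x$ and $y$. As $p$ is odd, we may lift $x,y$ to elements of $\ZZ$ negated by $\iota$. Then $x,y,z^2$ are coordinates on $\ZZ$.
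\end{proof}

\subsection{Removing one root}

In this subsection $M$ is any standard Levi subgroup and $\alpha\in\Delta_M^{\perp,1}$. For $A\in\Art(\OO)$, let $\mathcal A$ be the category of smooth $A[M_\alpha]$-modules whose pullback along $\varphi_\alpha$ lies in $\CC$. Let $\mathcal B$ be the category of smooth $A[M]$-modules $V$ on which $\alpha^\vee$ acts by $\tilde\eta$, endowed with an $A$-linear structure of discrete right $\EE$-module such that $\ZZ$ commutes with $M$ and $z$ is a morphism $V\to V\otimes(\tilde\psi\circ\alpha)$.

\begin{prop}\label{morita}
There is an $A$-linear equivalence $\mathbb V:\mathcal A\to\mathcal B$, compatible with base change and with twists by characters of $M_\alpha$, such that the following hold.
\begin{enumerate}
\item If $\alpha^\vee$ acts on $V$ by $\tilde\eta$, then $\mathbb V(\I_M^{M_\alpha}(V\otimes(\mu\circ\alpha)))=V$, with $x,y,z$ acting by $x(\mu),y(\mu),0$.
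\item Let $\bar\rho$ be an admissible $k[M]$-module on which $\alpha^\vee$ acts by $\eta$. Then $\mathbb V$ identifies the lifts of $\I_M^{M_\alpha}\bar\rho$ with the lifts of $\bar\rho$ in $\mathcal B$ on which $x,y,z$ vanish modulo $\m_A$.
\end{enumerate}
\end{prop}

\begin{proof}
By Gabriel's theorem (\cite[Ch.~IV, §~4]{Gab}), the functor $\mathbb V(X)=\Hom_H(X,J)^\vee$ is an equivalence from $\CC$ to discrete right $\EE$-modules. Its quasi-inverse is $V\mapsto\Hom_\EE^{\mathrm{cont}}(V^\vee,J)$. Being an $\OO$-linear equivalence, it transports $A$-module structures and commutes with tensor products over $A$. In particular it commutes with base change, and it preserves and reflects flatness over $A$.

Suppose that the action of $H$ on $X$ extends to $\Gamma=H\rtimes M$. Then $g\cdot\phi=r(g)\phi g^{-1}$ defines an action of $\Gamma/H=M$ on $\Hom_H(X,J)$. It is semilinear for conjugation by $d_m$ on $\EE$. Conversely, given a semilinear action of $M$ on $V$, the formula $(gf)(\phi)=r(g)f(g^{-1}\phi)$ extends the action of $H$ on $\Hom_\EE^{\mathrm{cont}}(V^\vee,J)$ to $\Gamma$. The two evaluation isomorphisms are equivariant, so these constructions are inverse to each other. They commute with twists. By Lemma \ref{ring}, semilinearity is the condition on $\ZZ$ and $z$ in the definition of $\mathcal B$.

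The element $\kappa(t)$ acts on $J$ by $\tilde\eta(t)^{-1}$. So $X$ descends to $M_\alpha$ if and only if $\alpha^\vee$ acts on $\mathbb V(X)$ by $\tilde\eta$.

Next we compare smoothness. Let $M^1\subset M$ be the kernel of $\alpha$. It commutes with $H$ and acts on $\mathbb V(X)$ by functoriality. An equivalence preserves invariants under groups of automorphisms and increasing unions. So $X$ is smooth for $M^1$ if and only if $\mathbb V(X)$ is. The product maps $H\times M^1\to M_\alpha$ and $\Q_p^\times\times M^1\to M$, given by $\varphi_\alpha$ and $\alpha^\vee$, are open. Hence $X$ is smooth for $M_\alpha$ if and only if $\mathbb V(X)$ is smooth for $M$. This gives the equivalence.

For (1), the induced module is $r^*\Pi(\mu)\otimes_AV$ by \eqref{tensor}. No non-trivial quadratic twist of $\Pi(\mu)$ has $\Pi$ as a constituent, so every $H$-linear map $\Pi(\mu)\to J$ is $\GL_2(\Q_p)$-linear. Thus $\mathbb V(r^*\Pi(\mu))$ is free of rank one over $A$, with $M$ acting trivially and $z$ acting by zero. Lemma \ref{ring} gives the action of $x$ and $y$.

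For (2), it remains to see that every lift $X$ of $\I_M^{M_\alpha}\bar\rho$ lies in $\mathcal A$. It is admissible, and it is the union of the $X^K$ with $K\subset M^1$ compact open. Each $X^K$ is an admissible representation of $H$. By \eqref{tensor}, it has a finite filtration whose graded pieces embed in direct sums of copies of $\Pi|_H$. Being admissible, these pieces are finite direct sums of copies of $\Pi|_H$. So $X^K\in\CC$.
\end{proof}

\subsection{Deformations which are not induced}

Let $\bt$ be as in Theorem \ref{B}. It is admissible because $\bs$ is. For $\alpha\in\Theta=\Sigma_2$, write $\tilde\psi_\alpha$ and $\tilde\eta_\alpha$ for the lifts defined above. By Lemma \ref{hom}, $\alpha^\vee$ acts on a lift $\tau$ of $\bt$ by a character. We write it uniquely as $\tilde\eta_\alpha\mu_\alpha^2$ with $\mu_\alpha:\Q_p^\times\to1+\m_A$. Put
\[
s_\alpha\cdot\tau=\tau^\alpha\otimes(\varepsilon^{-1}\circ\alpha)=\tau\otimes(\tilde\psi_\alpha\mu_\alpha^{-2}\circ\alpha).
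\]
Using $\bar T_\alpha$, this is again a lift of $\bt$. So $s_\alpha$ induces an endomorphism $\iota_\alpha$ of $R_{\bt}$, and $\af_\alpha$ is the closed ideal generated by the elements $b-\iota_\alpha(b)$.

Evaluating on $\alpha^\vee(t)$ shows that any morphism $\tau\to s_\alpha\cdot\tau$ is killed by $\mu_\alpha(t)^4-1$, hence by $\mu_\alpha(t)-1$. Therefore
\begin{equation}\label{intertwiners}
\Hom_{A[M]}(\tau,s_\alpha\cdot\tau)=\bigl\{f:\tau\to\tau\otimes(\tilde\psi_\alpha\circ\alpha)\bigm|x(\mu_\alpha)f=y(\mu_\alpha)f=0\bigr\},
\end{equation}
where $f$ runs over $A[M]$-linear maps.

\begin{prop}\label{moduli}
Functorially in $A$, the set $\Def_{\bp}(A)$ classifies the families $(\tau,(z_\alpha)_{\alpha\in\Theta})$ where
\begin{itemize}
\item $\tau$ is a lift of $\bt$ over $A$,
\item $z_\alpha\in\Hom_{A[M]}(\tau,s_\alpha\cdot\tau)$ vanishes modulo $\m_A$,
\item the $z_\alpha$ commute as endomorphisms of the $A$-module $\tau$.
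\end{itemize}
The lifts induced from $L$ are those with $z_\alpha=0$ for all $\alpha\notin\Delta_L$.
\end{prop}

\begin{proof}
If two roots are adjacent, one of their Cartan integers is $-1$. So by \eqref{order}, the roots in $\Theta$ are pairwise orthogonal. Number them $\alpha_1,\dots,\alpha_n$, listing those in $\Delta_L$ first. Let $M_i$ be the standard Levi subgroup with simple roots $\Delta_M\cup\{\alpha_1,\dots,\alpha_i\}$. By Theorem \ref{criterion}, $\Def_{\bp}$ is the deformation functor of $\I_M^{M_n}\bt$.

Apply Proposition \ref{morita} to $M_{i-1}\subset M_i$ for $i=n,\dots,1$ in turn, and write $\EE_i$ for the ring attached to $\psi_{\alpha_i}$. At stage $i$, the generators of the rings $\EE_j$ with $j>i$ act as morphisms from a module to itself or to its twist by $\tilde\psi_{\alpha_j}\circ\alpha_j$. The equivalence turns them into morphisms of the same kind which commute with $\EE_i$, and conversely. It also preserves the character of $\alpha_j^\vee$ and vanishing modulo $\m_A$.

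We find that $\Def_{\bp}(A)$ classifies lifts $V$ of $\bt$ on which each $\alpha_i^\vee$ acts by $\tilde\eta_{\alpha_i}$, with commuting actions of the $\EE_i$ whose generators $x_i,y_i,z_i$ vanish modulo $\m_A$. By Lemma \ref{hom}, $x_i$ and $y_i$ act by scalars in $\m_A$. These scalars define a character $\mu_{\alpha_i}$. The relations in Lemma \ref{ring} then say exactly that $x_iz_i=y_iz_i=0$. Discreteness is automatic, since the generators are nilpotent.

Put $\tau=V\otimes\prod_i(\mu_{\alpha_i}\circ\alpha_i)$. As $\langle\alpha_i,\alpha_j^\vee\rangle=2\delta_{ij}$, every lift of $\bt$ arises in this way from a unique $(V,(\mu_{\alpha_i}))$. Now \eqref{intertwiners} gives the first assertion.

Let $m=|\Theta\cap\Delta_L|$. By Theorem \ref{criterion} for the group $L$, a lift is induced from $L$ if and only if it is induced from $M_m$. By Proposition \ref{morita}(1), this means that $z_i=0$ for $i>m$.
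\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\tau$ be the lift given by a homomorphism $R_{\bt}\to A$. For the pair $(\tau,s_\alpha\cdot\tau)$, the ideal of Lemma \ref{hom} is $\af_\alpha A$. Modulo this ideal, $\mu_\alpha=1$ and there is an isomorphism $T_\alpha:\tau\to\tau\otimes(\tilde\psi_\alpha\circ\alpha)$ lifting $\bar T_\alpha$. Its square is a scalar. Since $p$ is odd, there is a unique choice of $T_\alpha$ for which $T_\alpha^2$ is the Teichmüller lift of $\bar T_\alpha^2$. This choice is compatible with base change and with isomorphisms of lifts.

By Lemma \ref{hom}, the possible $z_\alpha$ in Proposition \ref{moduli} are the $t_\alpha T_\alpha$, for unique $t_\alpha\in\m_A$ with $t_\alpha\af_\alpha A=0$.

Modulo $(\af_\alpha+\af_\beta)A$, we have $T_\alpha T_\beta=uT_\beta T_\alpha$ for a scalar $u$, again by Lemma \ref{hom}. As $T_\alpha^2$ is a scalar, $u^2=1$. So $u=\pm1$, and the sign can be read modulo $\m_A$. The element $t_\alpha t_\beta$ is killed by $\af_\alpha+\af_\beta$, and
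\[
z_\alpha z_\beta-z_\beta z_\alpha=(u-1)\,t_\alpha t_\beta\,T_\beta T_\alpha.
\]
Thus commutativity is automatic if $u=1$, and it is equivalent to $t_\alpha t_\beta=0$ if $u=-1$.

Automorphisms of $\tau$ are scalars, so they fix the $z_\alpha$. Hence $\Def_{\bp}(A)$ is, functorially in $A$, the set of $A$-points of the ring in Theorem \ref{B}. The description of the kernel of $R_{\bp}\to R_{\bs}$ is the last assertion of Proposition \ref{moduli}.
\end{proof}

\subsection{The case of principal series}

\begin{proof}[Proof of Corollary \ref{PS}]
Take $L=M=T$ and $\bt=\bar\chi$. For a simple root $\alpha$, the group $\alpha(T)$ is the group of squares if $\alpha\in2X^*(T)$, and it is $\Q_p^\times$ otherwise. So $\Theta$ consists of the $r$ roots in the statement, say $\alpha_1,\dots,\alpha_r$. The $\bar T_\alpha$ are scalars, so they commute.

Since $\langle\alpha_i/2,\alpha_j^\vee\rangle=\delta_{ij}$, the coroots $\alpha_i^\vee$ are part of a basis of $X_*(T)$. This basis identifies $R_{\bar\chi}$ with $\OO[[x_1,y_1,\dots,x_n,y_n]]$, in such a way that $x_i=x(\mu_{\alpha_i})$ and $y_i=y(\mu_{\alpha_i})$ for $i\leq r$. A lift $\chi$ satisfies $s_{\alpha_i}\cdot\chi=\chi$ if and only if $\mu_{\alpha_i}=1$. So $\af_{\alpha_i}=(x_i,y_i)$, and Theorem \ref{B} gives the presentation.

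Banach lifts correspond to $\OO$-points of $R_{\bp}$ (\cite[Thm.~4.10, Lem.~4.11]{HSS}), and the induced ones are those where all $t_i$ vanish. If $r\geq1$, let $t_1$ be a uniformizer of $\OO$ and set all other coordinates equal to $0$. This gives a Banach lift which is not induced.
\end{proof}

\end{document}
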